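\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\TV}{{\rm TV}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tcov}{t_{\rm cov}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\thel}{t_{\rm Hel}}
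\newcommand{\td}{t_{\rm mix}^\diamond}
\newcommand{\tp}{t_{\rm mix}^\otimes}
\newcommand{\Xd}{X^\diamond}
\newcommand{\pid}{\pi^\diamond}

\title{Cutoff for Random Walk on Wreath Products\\ with Arbitrary Lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ carry a lazy reversible Markov chain, and let $H$ carry a reversible chain with nonnegative eigenvalues. We compare the generalized lamplighter walk on $H\wr G$ with the product chain in which the lamps evolve independently at their average speeds. Once the total variation distance of the lamplighter walk from equilibrium is bounded away from $1$, it agrees with that of the product chain, up to an arbitrarily small error and a time shift of order $\sqrt{\trel\tmix}$. Nothing is assumed about the size or geometry of $G$ or $H$. This gives a necessary and sufficient condition for cutoff and answers a question of Komj\'athy and Peres. Over regular base graphs, the product condition $\trel=o(\tmix)$ implies pre-cutoff with the optimal ratio $2$, but not cutoff. It is equivalent to cutoff for all abelian or conjugation-invariant lamp walks, and for all regular lamp graphs with at most $|G|^{1+o(1)}$ vertices.
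\end{abstract}

\noindent\emph{AMS subject classifications:} 60J10, 60B15, 37A25.\\
\emph{Keywords:} generalized lamplighter walk, wreath product, cutoff, product chain, local time.

\section{Introduction}

Let $G$ and $H$ be finite sets with at least two elements each, called the base and the lamp space. The base carries an irreducible transition matrix $P$ which is reversible with respect to $\pi$ and lazy: $P(x,x)\ge\frac12$ for all $x$. The lamp space carries an irreducible transition matrix $Q$ which is reversible with respect to $\nu$ and has nonnegative eigenvalues. Lazy random walks on any two connected graphs are the main example.

A state of the wreath product $H\wr G$ is a pair $(f,x)$, where $f\in H^G$ records a lamp at each site and $x\in G$ is the position of a walker. One step of the \emph{generalized lamplighter walk} $\Xd$ from $(f,x)$ has three parts:
\begin{enumerate}
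\item the lamp at $x$ makes one $Q$-step;
\item the walker moves to a site $y$ drawn from $P(x,\cdot)$;
\item the lamp at $y$ makes one $Q$-step.
\end{enumerate}
This chain is reversible with respect to $\pid=\nu^G\otimes\pi$.

Komj\'athy and Peres \cite{KP} estimated its relaxation and mixing times up to constants when $G$ is a regular graph. They then asked which properties of $G$ and $H$ are needed for cutoff \cite[Section 6]{KP}. We answer this by comparing $\Xd$ with a process that has no walker. In the \emph{product chain} the lamps are independent, and by time $t$ the lamp at $v$ has made exactly
\[
\ell_v(t):=\lfloor 2\pi(v)t\rfloor
\]
steps.

\subsection{Main Results}

We begin with the terminology. The distances of the two processes from equilibrium are
\[
d^\diamond_{f,x}(t):=\big\|\Pv_{f,x}(\Xd_t\in\cdot)-\pid\big\|_\TV,\qquad
d^\otimes_f(t):=\Big\|\bigotimes_{v\in G}Q^{\ell_v(t)}(f_v,\cdot)-\nu^G\Big\|_\TV .
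\]
Both are nonincreasing in $t$. Their maxima over the initial state are $d^\diamond(t)$ and $d^\otimes(t)$. The \emph{mixing times} $\td(\ve)$ and $\tp(\ve)$ are the first times at which these maxima are at most $\ve$, and $\td:=\td(1/4)$. For a single lamp, $d_H(k)$ and $\tmix(H,\ve)$ are defined in the same way. A sequence of lamplighter walks has \emph{cutoff} if
\[
\td(\ve)-\td(1-\ve)=o(\td)\qquad\text{for every }\ve\in(0,1/2).
\]
The index of the sequence is suppressed throughout.

The \emph{relaxation time} $\trel$ of a reversible chain is the inverse of its spectral gap. We write $\thit$ and $\tcov$ for the maximal expected hitting time and the maximal expected cover time of the base chain, and put
\begin{equation}\label{eq:theta}
\theta:=\thit+\frac{\trel(H)}{\pi_{\min}},\qquad \pi_{\min}:=\min_v\pi(v).
\end{equation}
By Lemma \ref{lem:rel}, $\theta/4\le\trel(H\wr G)\le5\theta$. Thus the \emph{product condition} $\trel(H\wr G)=o(\td)$ is the same as $\theta=o(\td)$.

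\begin{theorem}\label{thm:main}
For every $\eta\in(0,1)$ there is a constant $K$, depending only on $\eta$, with the following property. For all $G$ and $H$, every initial state $(f,x)$, and all integers $t\ge0$ and $s\ge K\sqrt{\theta(t+\theta)}$,
\begin{enumerate}[\rm(a)]
\item $d^\otimes_f(t+s)\le d^\diamond_{f,x}(t)+\eta$;
\item if $d^\diamond_{f,x}(t)\le1-\eta$, then $d^\diamond_{f,x}(t+s)\le d^\otimes_f(t)+\eta$.
\end{enumerate}
\end{theorem}

So on time scales larger than $\sqrt{\theta\td}$ the walker has only one effect, which is to postpone the moment at which the distance leaves $1$. At that moment the distance drops to that of the product chain, and it follows the product chain from then on.

\begin{theorem}\label{thm:cutoff}
A sequence of generalized lamplighter walks has cutoff if and only if
\begin{equation}\label{eq:criterion}
\theta=o(\td)\qquad\text{and}\qquad \tp(\ve)\le\td(1-\ve)+o(\td)\quad\text{for every }\ve\in(0,1/2).
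\end{equation}
Moreover, for every $\ve\in(0,1/4)$ there is a constant $C_\ve$ such that for all $G$ and $H$,
\begin{equation}\label{eq:window}
\td(2\ve)-\td(1-2\ve)\le\tp(\ve)-\tp(1-\ve)+C_\ve\sqrt{\theta\,\td}.
\end{equation}
\end{theorem}

In the setting of \cite{KP} this leads to conditions on $G$ and $H$ separately. Define the Hellinger distance and Hellinger mixing time of one lamp by
\[
h(k):=\max_{z\in H}\Big(1-\sum_{y\in H}\sqrt{Q^k(z,y)\nu(y)}\Big),\qquad
\thel(\delta):=\min\{k:h(k)\le\delta\}.
\]
With $n=|G|$ and $T:=\tcov+n\,\tmix(H,1/n)$, consider the following two conditions.
\begin{description}
\item[(P)] $\thit=o(T)$.
\item[(L)] $n\big[\thel(\ve/n)-\thel(1/(\ve n))\big]=o(T)$ for every $\ve\in(0,1)$.
\end{description}
Condition (L) says that the Hellinger distance of one lamp does not stall at height $1/n$.

\begin{theorem}\label{thm:regular}
Let the base chains be lazy random walks on connected regular graphs with $n\to\infty$ vertices, and let the lamp chains be arbitrary.
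\begin{enumerate}[\rm(i)]
\item Condition {\rm(P)} is equivalent to the product condition, and is necessary for cutoff.
\item Conditions {\rm(P)} and {\rm(L)} together imply cutoff.
\item If $\tcov=o(T)$, then cutoff is equivalent to {\rm(L)}.
\item Condition {\rm(P)} alone implies $\limsup\td(\ve)/\td(1-\ve)\le2$ for every $\ve\in(0,1/2)$. The constant $2$ is attained, so {\rm(P)} does not imply cutoff.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classes}
In the setting of Theorem \ref{thm:regular}, assume one of the following.
\begin{enumerate}[\rm(a)]
\item $H$ is a finite group and $Q$ is a random walk with a conjugation-invariant step distribution. This covers all abelian groups, with no restriction on the size of $H$ or on the number of generators.
\item $\min_z\nu(z)\ge n^{-1-o(1)}$. This covers all connected regular graphs $H$ with at most $n^{1+o(1)}$ vertices.
\item $n\,\tmix(H,1/n)=o(\tcov)$.
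\end{enumerate}
Then the walk on $H\wr G$ has cutoff if and only if
\[
\thit=o\big(\tcov+n\,\tmix(H,1/n)\big).
\]
\end{corollary}

\begin{remark}
Tori of fixed dimension at least $2$, hypercubes and regular expanders satisfy $\thit=o(\tcov)$. Over these bases, every family of lamps in Corollary \ref{cor:classes} gives cutoff. Large lamps can also create cutoff where two-state lamps have none. For the lazy walks on $H=\Z_2^d$ and $G=\Z_n$ we have $\thit\asymp\tcov\asymp n^2$ and $\tmix(H,1/n)\asymp d\log(dn)$. Hence $\Z_2^d\wr\Z_n$ has cutoff exactly when $d\log d/n\to\infty$.
\end{remark}

\begin{remark}
If the two terms of $T$ have the same order and (L) fails, cutoff depends on whether the product chain stalls before or after $d^\diamond$ leaves $1$. This is what \eqref{eq:criterion} expresses. We do not compute the leading constant of that time.
\end{remark}

\subsection{Previous Work}

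For $H=\Z_2$, H\"aggstr\"om and Jonasson \cite{HJ} proved cutoff over complete graphs and its absence over cycles. Peres and Revelle \cite{PR} related the relaxation and mixing times to $\thit$ and $\tcov$, and proved cutoff over the two-dimensional torus. Miller and Peres \cite{MP} proved cutoff at $\tcov/2$ under local transience assumptions. Thin tori were treated by Dembo, Ding, Miller and Peres \cite{DDMP}, and fractal graphs by Dembo, Kumagai and Nakamura \cite{DKN}. These works locate the cutoff by studying the unvisited set on a particular class of bases.

For general lamps and a regular base with $n$ vertices, Komj\'athy and Peres proved that $\trel(H\wr G)\asymp\thit+n\,\trel(H)$. They also proved \cite[Theorem 1.4 and Remark 1.5]{KP} that, with universal constants,
\begin{equation}\label{eq:KP}
c\big(\tcov+\trel(H)\,n\log n\big)\le\td\le C\big(\tcov+n\,\tmix(H,1/n)\big).
\end{equation}
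We use \eqref{eq:KP} for Theorem \ref{thm:regular} and its corollary only. Cutoff with growing lamps was known in special cases, such as Levi's result for $K_{n^\lambda}\wr K_n$; see \cite[Section 6]{KP}.

Lacoin \cite{L} showed that $n$-fold products of a reversible chain have pre-cutoff with ratio $2$ but need not have cutoff. Lemma \ref{lem:hel}(i) is a variant of his estimate, and the lamp in Section \ref{sec:example} is modelled on his example. Chen and Kumagai \cite{CK} studied cutoff for product chains through the Hellinger distance. Theorem \ref{thm:main} shows that, under the product condition, a wreath product can lose cutoff only through its product chain.

The product condition is known to characterize cutoff for birth-and-death chains \cite{DLuP}, for trees \cite{BHP} and for sparse walks on abelian groups \cite{BHS}. Other general criteria appear in \cite{S,PS}. Like several of these works, we truncate a density and then apply the spectral gap. The martingale argument of Section \ref{sec:conc} is inspired by Aldous's concentration theorems for cover times and increasing set-valued processes \cite{A91,A16}. Those theorems need monotonicity, which is absent here. We produce an approximate substitute using the iteration of Rubio de Francia \cite{RdF} from harmonic analysis.

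\subsection{Outline}

Section \ref{sec:not} fixes notation and Section \ref{sec:prelim} collects four short lemmas. In Section \ref{sec:conc} we prove a concentration inequality for functions of the local times. Theorem \ref{thm:main} is proved in Section \ref{sec:comparison}. The idea is that a long interval on which $d^\diamond$ is nearly constant singles out an event on which the walk is still unmixed. We show that this event is almost independent of the path of the walker, and then that it is also the event on which the product chain is unmixed. The cutoff criteria are derived in Section \ref{sec:cutoff}.

\section{Notations}\label{sec:not}

The letters $C,c$ denote positive universal constants, unless a dependence is indicated. Densities and the $L^2$ norm $\|\cdot\|$ are taken with respect to the stationary measure of the chain at hand. The second largest eigenvalue of $Q$ is $\lambda$, and $\N=\{0,1,\dots\}$.

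Let $X$ be the base chain started at $x$. Let $Z=(Z_v)_{v\in G}$ be independent $Q$-chains with $Z_v(0)=f_v$, independent of $X$. For $k\in\N^G$ write $Z(k)=(Z_v(k_v))_{v\in G}$. Put
\[
N_v(t):=\#\{0\le i<t:X_i=v\},\qquad L_v(t):=2N_v(t)-\ind\{X_0=v\}+\ind\{X_t=v\}.
\]
The local time $L_v(t)$ counts the updates of the lamp at $v$. As in \cite{KP}, we realize the lamplighter walk as $\Xd_t=(Z(L(t)),X_t)$. The product chain is $Z(\ell(t))$, on the same probability space.

\section{Preliminaries}\label{sec:prelim}

Let $\cE(\psi)=\langle\psi,(I-P)\psi\rangle_\pi$ be the Dirichlet form of the base. The commute time identity and the Dirichlet principle \cite[Chapters 9 and 10]{LPW} give
\begin{equation}\label{eq:res}
(\psi(x)-\psi(y))^2\le2\thit\,\cE(\psi),\qquad\text{hence}\qquad
\max_x\psi(x)^2\le2\|\psi\|^2+4\thit\,\cE(\psi).
\end{equation}
Since $P$ is lazy, its spectrum lies in $[0,1]$, so
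\begin{equation}\label{eq:lazy}
\|P\psi\|^2\le\|\psi\|^2-\cE(\psi).
\end{equation}
We also recall that the affinity $a=\sum_y\sqrt{\mu(y)\mu'(y)}$ of two probability measures is multiplicative over products and satisfies
\begin{equation}\label{eq:aff}
1-a\le\|\mu-\mu'\|_\TV\le\sqrt{1-a^2}\le\sqrt{2(1-a)}.
\end{equation}

For regular bases, the order of the relaxation time in the first lemma is due to \cite{KP}.

\begin{lemma}\label{lem:rel}
The lamplighter walk has nonnegative eigenvalues, and
$\max\{2,\theta/4\}\le\trel(H\wr G)\le5\theta$.
\end{lemma}

\begin{proof}
Fix an orthonormal eigenbasis of $Q$. For each $v$ choose an element $\varphi_v$ of it, with eigenvalue $\lambda_v$. The functions $\phi(x)\prod_v\varphi_v(f_v)$ form an invariant subspace, and these subspaces decompose $L^2(\pid)$. On such a subspace the transition operator acts on $\phi$ as $\Delta P\Delta$, where $\Delta={\rm diag}(\lambda_v)$. This operator is positive semidefinite.

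If all $\varphi_v$ are constant, the operator is $P$, whose gap is at least $1/\thit$ by \eqref{eq:res}. Otherwise $\lambda_v\le\lambda$ for some $v$. Let $\|\phi\|=1$, $\psi=\Delta\phi$ and
\[
\gamma:=1-\langle\psi,P\psi\rangle=1-\|\psi\|^2+\cE(\psi)\ge\pi_{\min}(1-\lambda)\psi(v)^2+\cE(\psi).
\]
By \eqref{eq:res}, $1-\gamma\le\|\psi\|^2\le2\psi(v)^2+4\thit\cE(\psi)\le4\theta\gamma$. Hence $1/\gamma\le5\theta$.

For the lower bounds, take $\lambda_v=\lambda$ at one site $v$ and constant eigenfunctions elsewhere. If $\phi=1$, then $\langle\psi,P\psi\rangle\ge\pi(\psi)^2\ge1-2\pi(v)(1-\lambda)$. This gives the lower bound $\trel(H)/(2\pi_{\min})$. If $\phi(v)=0$, then $\psi=\phi$, and we get the lower bound $\|\phi\|^2/\cE(\phi)$. For the indicator of a site other than $v$, this ratio is at least $2$. For $\phi(x)=\E_x\tau_v$, where $\tau_v$ is the hitting time of $v$, we have $\cE(\phi)=\pi(\phi)$, so the ratio is at least $\E_\pi\tau_v$. Finally $\max_v\E_\pi\tau_v\ge\thit/2$ by \cite[Lemma 10.2]{LPW}.
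\end{proof}

We use the lemma as follows. Suppose that $B$ is an event determined by $\Xd_0,\dots,\Xd_r$, and that $\Pv(\Xd_r\in\cdot\,,B)$ has a density of norm at most $a$. Then
\begin{equation}\label{eq:gap}
\big\|\Pv(\Xd_{r+s}\in\cdot\,,B)-\Pv(B)\pid\big\|_\TV\le ae^{-s/5\theta},
\qquad d^\diamond_{f,x}(r+s)\le\Pv(B^c)+ae^{-s/5\theta}.
\end{equation}

\begin{lemma}\label{lem:local}
For all $x,v\in G$ and $t\ge0$, we have $\E_x(L_v(t)-\ell_v(t))^2\le C\pi(v)^2\theta(t+\theta)$.
\end{lemma}

\begin{proof}
The function $u(x)=\E_x\tau_v$ satisfies $u-Pu=1-\ind_v/\pi(v)$. Hence
\[
u(X_t)-u(X_0)+t-N_v(t)/\pi(v)
\]
is a martingale. Its second moment is $\sum_{i<t}\E[u(X_{i+1})^2-Pu(X_i)^2]$. Since $u^2-(Pu)^2\le2\thit$ everywhere, this sum is at most $\thit^2+2t\,\thit$. It remains to note that $|L_v-2N_v|\le1$, $|\ell_v(t)-2\pi(v)t|\le1$ and $1\le\pi(v)\theta$.
\end{proof}

The next lemma will show that a likelihood ratio test designed for one time also works at all earlier times.

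\begin{lemma}\label{lem:test}
Let $R$ be a reversible Markov kernel with nonnegative eigenvalues. Let $Y'$ be obtained from $Y$ by one $R$-step, and let $\rho'$ be the density of $Y'$. For every $\Lambda>0$, the measure $\Pv(Y'\in\cdot\,,\ \rho'(Y)\le\Lambda)$ has a density of norm at most $\sqrt\Lambda$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $Y$ and put $\tilde\rho=\rho\ind\{\rho'\le\Lambda\}$. The density in question is $R\tilde\rho$. We have $R^2\le R$ as quadratic forms, and $R\tilde\rho\le R\rho=\rho'$ pointwise. Therefore
$\|R\tilde\rho\|^2\le\langle\tilde\rho,R\tilde\rho\rangle\le\langle\tilde\rho,\rho'\rangle\le\Lambda$.
\end{proof}

The last lemma replaces random local times by deterministic ones. Its hypothesis concerns one site at a time, so it applies even when some sites have not been visited. For $k\in\N^G$, let $\Pi_k^-$ and $\Pi_k^+$ be the conditional expectations on $L^2(Z)$ given $(Z_v(i):v\in G,\,i\le k_v)$ and given $(Z_v(i):v\in G,\,i\ge k_v)$, respectively.

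\begin{lemma}\label{lem:proj}
Let $\chi\in L^2(Z)$, let $k\in\N^G$, and let $L$ be a random element of $\N^G$. If $\Pv(L_v\le k_v)\ge1/2$ for every $v$, then
\[
\|\chi-\Pi_k^-\chi\|^2_{L^2(Z)}\le2\sum_l\Pv(L=l)\,\|\chi-\Pi_l^-\chi\|^2_{L^2(Z)}.
\]
If instead $\Pv(L_v\ge k_v)\ge1/2$ for every $v$, the same holds for $\Pi^+$.
\end{lemma}

\begin{proof}
Decompose $L^2(Z_v)$ into the spaces of $j$th martingale differences, $j\in\N$, for the filtration of $Z_v$. By independence, $L^2(Z)$ is the orthogonal sum of tensor products of these spaces, indexed by $j\in\N^G$. The operator $\Pi^-_l$ kills the component $j$ if $j_v>l_v$ for some $v$, and fixes it otherwise. If $\Pi_k^-$ kills it, fix $v$ with $j_v>k_v$. With probability at least $1/2$ we have $L_v\le k_v<j_v$, and then $\Pi_L^-$ kills it too. Summing the squared norms of the components of $\chi$ proves the first claim.

For $\Pi^+$, use reverse martingale differences, with the index $\infty$ for the tail $\sigma$-field. Now $\Pi_l^+$ kills the component $j$ exactly when $j_v<l_v$ for some $v$, and the same argument applies.
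\end{proof}

\section{Concentration for functions of the local times}\label{sec:conc}

In this section $(\Omega,m)$ is any probability space, and $(S_v)_{v\in G}$ are commuting measure-preserving maps of $\Omega$. For $k\in\N^G$ put $S^k=\prod_vS_v^{k_v}$. Given $(x,\omega)\in G\times\Omega$, run $X$ from $x$ and set
\[
\omega_j:=S^{N(j)}\omega,\qquad W_j:=(X_j,\omega_j).
\]
Then $W$ is a Markov chain with transition operator $DP$. Here $P$ acts on the first variable, and $D\psi(x,\omega)=\psi(x,S_x\omega)$ is an isometry of $L^2(\pi\otimes m)$.

Let $b:=\lceil\theta\rceil$, so that $b\ge\thit$ and $b\pi_{\min}\ge1$. For a function $u$ on $G\times\Omega$, write $u^*(\omega)=\max_x|u(x,\omega)|$ and $\cE(u)=\int\cE(u(\cdot,\omega))\,dm$. Integrating \eqref{eq:res} gives
\begin{equation}\label{eq:star}
\|u^*\|^2\le2\|u\|^2+4b\,\cE(u).
\end{equation}

The following result enlarges a small set so that later visits to it hardly depend on the first $t$ steps of the walker.

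\begin{proposition}\label{prop:conc}
For every measurable $\cA\subset G\times\Omega$ and every $M\ge1$, there is a measurable function $g:\Omega\to[0,1]$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $m(g>0)\le Ce^{2M}(\pi\otimes m)(\cA)$.
\item $g(\omega)=1$ whenever $\frac1b\sum_{j<b}\Pv_{x,\omega}(W_j\in\cA)\ge\frac12$ for some $x$.
\item For all $(x,\omega)$ and all integers $t\ge0$ and $w\ge b$, the average $\bar g=\frac1w\sum_{j=t+2w}^{t+3w-1}g(\omega_j)$ satisfies
\[
\Var_{x,\omega}\big(\E_{x,\omega}[\,\bar g\mid X_0,\dots,X_t]\big)\le C\Big(1+\frac tb\Big)\Big(\frac1M+\frac bw\Big)^2 .
\]
\end{enumerate}
\end{proposition}

\subsection{A maximal inequality}

Let $\beta=b/(b+1)$. For measurable $\phi:\Omega\to[0,\infty]$ define
\[
\Gamma_{xy}\phi(\omega):=\frac1{b\,\pi(y)}\sum_{j\ge0}\beta^j\,\E_{x,\omega}[\phi(\omega_j);X_j=y].
\]
Fix a site $o\in G$ and put $\cT\phi:=\max_x\Gamma_{xo}(\max_y\Gamma_{oy}\phi)$. This operator is monotone, positively homogeneous and countably subadditive.

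\begin{lemma}\label{lem:max}
For nonnegative $\phi\in L^2(m)$ we have $\|\cT\phi\|\le256\|\phi\|$.
\end{lemma}

\begin{proof}
Put $e(x,\omega)=\ind\{x=o\}\phi(\omega)/(b\pi(o))$. Conditioning on the first step shows that $u(x,\omega)=\Gamma_{xo}\phi(\omega)$ solves $u=e+\beta DPu$. Conditioning on the last step, and using reversibility and commutativity, shows that $u(y,\omega)=\Gamma_{oy}\phi(\omega)$ solves $u=e+\beta PDu$. In both cases $u\in L^2$, since $\beta<1$.

As $D$ is an isometry, both $\langle u,DPu\rangle$ and $\langle u,PDu\rangle=\langle Pu,Du\rangle$ are at most $\frac12(\|u\|^2+\|Pu\|^2)$. By \eqref{eq:lazy} this is at most $\|u\|^2-\frac12\cE(u)$. Take the inner product of the equation with $u$ and multiply by $b$. Since $b(1-\beta)=\beta$, we obtain
\[
\beta\Big(\|u\|^2+\frac b2\,\cE(u)\Big)\le\int u(o,\cdot)\,\phi\,dm\le\|u^*\|\,\|\phi\|.
\]
Now \eqref{eq:star} and $\beta\ge\frac12$ give $\|u^*\|\le16\|\phi\|$. Composing the two bounds proves the lemma.
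\end{proof}

\begin{lemma}\label{lem:stop}
For all $x,y\in G$ there is a randomized stopping time $\sigma$ for the base chain started at $x$ such that $X_\sigma=y$, $\sigma\ge b$, $\E\sigma\le5b$, and
\[
\E_{x,\omega}[\beta^\sigma\phi(\omega_\sigma)]\le\cT\phi(\omega)\qquad\text{for all $\omega$ and all measurable }\phi\ge0.
\]
\end{lemma}

\begin{proof}
The stopping rule has two legs. The first leg ends at each visit to $o$ with probability $1/(b\pi(o))$, independently. The second leg first makes $b$ steps, and from then on ends at each visit to $y$ with probability $1/(b\pi(y))$. The mean return time to a site $v$ is $1/\pi(v)$, so the legs have mean lengths at most $\thit+b$ and $b+\thit+b$.

Given the path, the first leg ends at time $j$ with probability at most $\ind\{X_j=o\}/(b\pi(o))$. The same bound holds for the second leg, with $y$ in place of $o$. By the strong Markov property, the expectation in the statement is at most $\Gamma_{xo}\Gamma_{oy}\phi(\omega)$.
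\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

\emph{Construction of $g$.} Let $\psi_j=(DP)^j\ind_\cA$, $u=\frac1b\sum_{j<b}\psi_j$ and $B=\{u^*\ge1/2\}$. By \eqref{eq:lazy} we have $\cE(\psi_j)\le\|\psi_j\|^2-\|\psi_{j+1}\|^2$. Convexity then gives $\cE(u)\le\|\ind_\cA\|^2/b$, so $m(B)\le24\,(\pi\otimes m)(\cA)$ by \eqref{eq:star}. Define
\[
\Phi:=\sum_{k\ge0}512^{-k}\,\cT^k\ind_B,\qquad g:=\min\Big\{1,\Big(1+\frac{\log\Phi}M\Big)_+\Big\}.
\]
Then $\Phi\ge\ind_B$ and $\cT\Phi\le512\,\Phi$ everywhere, and $\|\Phi\|\le2\|\ind_B\|$ by Lemma \ref{lem:max}. Property (ii) is immediate. Property (i) follows from Chebyshev's inequality, since $\{g>0\}=\{\Phi>e^{-M}\}$.

The function $g$ is almost decreasing, in the following sense. For each stopping time $\sigma$ of Lemma \ref{lem:stop} and every $\omega$,
\begin{equation}\label{eq:almost}
\E_{x,\omega}\big(g(\omega_\sigma)-g(\omega)\big)_+\le517/M .
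\end{equation}
Indeed, the left side vanishes if $\Phi(\omega)$ is $0$ or $\infty$. Otherwise, since $\log(1/\beta)\le1/b$,
\[
M\big(g(\omega_\sigma)-g(\omega)\big)_+\le\log_+\frac{\Phi(\omega_\sigma)}{\Phi(\omega)}\le\beta^\sigma\frac{\Phi(\omega_\sigma)}{\Phi(\omega)}+\frac\sigma b,
\]
and the right side has mean at most $512+5$.

\medskip\noindent
\emph{Proof of {\rm(iii)}.} For $a\in\N$ put
\[
V_a(x,\omega):=\frac1w\sum_{j=a}^{a+w-1}\E_{x,\omega}\,g(\omega_j).
\]
Then $|V_a-V_{a'}|\le|a-a'|/w$, and $\cM_j:=V_{a-j}(W_j)$, $0\le j\le a$, is a martingale. The function $V_a(y,\cdot)$ is a convex combination of the functions $g\circ S^k$. Since the maps $S_v$ commute, \eqref{eq:almost} also holds with $V_a(y,\cdot)$ in place of $g$.

Let $a\ge w$, and let $\sigma$ be the stopping time from $x$ to $y$. We have
\[
\cM_{\sigma\wedge a}\le V_a(y,\omega_\sigma)+\sigma/w .
\]
If $\sigma\le a$, this is the Lipschitz bound in $a$. If $\sigma>a$, the right side exceeds $1$. Therefore
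\begin{equation}\label{eq:key}
\E_{x,\omega}\big(\cM_{\sigma\wedge a}-V_a(y,\omega)\big)_+\le\delta:=\frac{517}M+\frac{5b}w .
\end{equation}
By optional stopping, $V_a(x,\omega)\le V_a(y,\omega)+\delta$. When $y=x$, the variable inside the positive part in \eqref{eq:key} has mean zero, so its $L^1$ norm is at most $2\delta$. As $\sigma\wedge a\ge b$, we conclude that for all $a\ge w$ and all $x,y,\omega$,
\begin{equation}\label{eq:two}
|V_a(x,\omega)-V_a(y,\omega)|\le\delta,\qquad \E_{x,\omega}|\cM_b-\cM_0|\le2\delta .
\end{equation}

Now take $a=t+2w$, so that $\cM_t=\E[\bar g\mid X_0,\dots,X_t]$. The point $\omega_{j+1}=S_{X_j}\omega_j$ is known at time $j$, and $\cM_j$ is an average over $y$ of $V_{a-j-1}(y,\omega_{j+1})$. So the first bound in \eqref{eq:two} gives $|\cM_{j+1}-\cM_j|\le\delta$ for $j<t$. By the second bound, the Markov property and Doob's inequality, for every stopping time $\zeta\le t$,
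\[
\Pv\Big(\max_{i\le b}|\cM_{\zeta+i}-\cM_\zeta|\ge4\delta\ \Big|\ X_0,\dots,X_\zeta\Big)\le\frac12 .
\]
We iterate this as in the proof of the John--Nirenberg inequality. Let $j\le j'\le t$ with $j'-j\le b$. Starting at time $j$, stop each time the martingale has moved by $4\delta$ since the previous stop. Each such move has size less than $5\delta$, so $\Pv(|\cM_{j'}-\cM_j|\ge5k\delta)\le2^{-k}$ for all $k\in\N$. Hence $\E(\cM_{j'}-\cM_j)^2\le C\delta^2$. Splitting $[0,t]$ into $\lceil t/b\rceil$ such intervals and using the orthogonality of martingale increments proves (iii).\qed

\section{Comparison with the product chain}\label{sec:comparison}

The main work is to treat an interval on which the distance is nearly constant.

\begin{proposition}\label{prop:plateau}
Consider a sequence of lamplighter walks, initial states $(f,x)$, and integers $t\ge0$, $w\ge1$ such that $w/\sqrt{\theta(t+w)}\to\infty$. Put $t_i=t+iw$. If $d^\diamond_{f,x}(t_0)$ and $d^\diamond_{f,x}(t_5)$ converge to the same limit $p<1$, then $d^\otimes_f(t_3)\to p$.
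\end{proposition}

\subsection{Proof of Proposition \ref{prop:plateau}}

The hypothesis implies $w/\theta\to\infty$. It also allows us to choose $M\to\infty$ such that
\begin{equation}\label{eq:M}
\sqrt{(t+w)/\theta}=o(M),\qquad M=o(w/\theta).
\end{equation}
Put $\Lambda=e^{3M}$, so that $\sqrt\Lambda\,e^{-w/5\theta}\to0$. Let $\rho_r$ be the density of $\Xd_r$. For events, we write $B\approx B'$ if $\Pv(B\triangle B')\to0$. For large indices we have $\ell_v(t_{i+1})-\ell_v(t_i)\ge\pi(v)w$ for all $v$. So Lemma \ref{lem:local} gives, for $0\le i<j\le5$,
\begin{equation}\label{eq:order}
\max_v\Pv\big(L_v(t_i)>\ell_v(t_j)\big)\to0,\qquad\max_v\Pv\big(L_v(t_j)<\ell_v(t_i)\big)\to0 .
\end{equation}

\subsubsection*{Step 1: the event on which the walk is unmixed}

Let $E=\{\rho_{t_0}(\Xd_{t_0})>\Lambda\}$. The measure $\Pv(\Xd_{t_0}\in\cdot\,,E^c)$ has a density of norm at most $\sqrt\Lambda$. By \eqref{eq:gap},
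\begin{equation}\label{eq:mixed}
\sup_{r\ge t_1}\big\|\Pv(\Xd_r\in\cdot\,,E^c)-\Pv(E^c)\pid\big\|_\TV\to0 .
\end{equation}
In particular $d^\diamond_{f,x}(t_1)\le\Pv(E)+o(1)$. Also $\pid(\rho_{t_0}>\Lambda)\le1/\Lambda$, so $\Pv(E)\le d^\diamond_{f,x}(t_0)+1/\Lambda$. Hence $\Pv(E)\to p$.

Let $A=\{\rho_{t_4}>\Lambda\}$, so that $\pid(A)\le1/\Lambda$, and let $t_1\le r\le t_4$. By Lemma \ref{lem:test}, the measure $\Pv(\Xd_{t_4}\in\cdot\,,\Xd_r\notin A)$ has a density of norm at most $\sqrt\Lambda$. So \eqref{eq:gap} gives $\Pv(\Xd_r\in A)\ge d^\diamond_{f,x}(t_5)-o(1)=\Pv(E)-o(1)$. On the other hand, $\Pv(\Xd_r\in A,E^c)\to0$ by \eqref{eq:mixed}. Therefore
\begin{equation}\label{eq:EA}
\{\Xd_r\in A\}\approx E\qquad\text{uniformly in }t_1\le r\le t_4 .
\end{equation}

\subsubsection*{Step 2: this event is determined by the lamp trajectories}

We show that $\chi:=\Pv(E\mid Z)$ satisfies
\begin{equation}\label{eq:chi}
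\E(\ind_E-\chi)^2\to0 .
\end{equation}
Take $\Omega=(H^\N)^G$, and let $m$ be the law of independent stationary $Q$-chains. Write $\omega^v$ for the sequence at site $v$, and let $S_v$ delete its first two entries. Define
\[
\Xi(y,\omega):=\Big(\big(\omega^v(\ind\{v=y\})\big)_{v\in G},\,y\Big).
\]
This map sends $\pi\otimes m$ to $\pid$. Start $W$ from $(x,\omega)$, where $\omega^v=Z_v$ for $v\ne x$ and $\omega^x=(f_x,Z_x(0),Z_x(1),\dots)$. The formula for $L_v$ in Section \ref{sec:not} shows that $\Xd_r=\Xi(W_r)$ for all $r$. Let $g$ be given by Proposition \ref{prop:conc} for $\cA=\Xi^{-1}(A)$. Then $m(g>0)\le Ce^{-M}\to0$.

Let $t_2\le r<t_3$. Given $\Xd_0,\dots,\Xd_{r-1}$, the state $W_r$ is obtained from $\Xd_{r-1}$ as follows: update the lamp at the walker, move the walker, and extend each lamp by an independent $Q$-trajectory. This kernel sends $\pid$ to $\pi\otimes m$. So \eqref{eq:mixed} gives
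\[
\E[g(\omega_r);E^c]\le m(g>0)+o(1)\to0 .
\]
Next put $u_r=\frac1b\sum_{j<b}\Pv(\Xd_{r+j}\in A\mid Z,X_0,\dots,X_r)$. The event $E$ is determined by $Z,X_0,\dots,X_t$, so \eqref{eq:EA} gives $\E[1-u_r;E]\to0$. By property (ii), $g(\omega_r)=1$ whenever $u_r\ge1/2$. Thus $\E|g(\omega_r)-\ind_E|\to0$, uniformly in $r$.

It follows that $U:=\E[\bar g\mid Z,X_0,\dots,X_t]$ satisfies $\E(U-\ind_E)^2\to0$. Property (iii) holds for every $\omega$. Together with \eqref{eq:M}, it shows that $\Var(U\mid Z)\to0$ uniformly. Hence $\ind_E$ is within $o(1)$ in $L^2$ of a function of $Z$, which proves \eqref{eq:chi}.

\subsubsection*{Step 3: passing to deterministic clocks}

For a fixed path $X$, the indicator $\ind_E$ is a function of $Z(L(t_0))$, and $\ind\{\Xd_{t_4}\in A\}$ is a function of $Z(L(t_4))$. A conditional expectation is a best approximation in $L^2$, and $X$ is independent of $Z$. So \eqref{eq:chi} and \eqref{eq:EA} give
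\[
\sum_l\Pv(L(t_0)=l)\,\|\chi-\Pi_l^-\chi\|_{L^2(Z)}^2\to0,\qquad
\sum_l\Pv(L(t_4)=l)\,\|\chi-\Pi_l^+\chi\|_{L^2(Z)}^2\to0 .
\]
By \eqref{eq:order} and Lemma \ref{lem:proj}, both $\Pi^-_{\ell(t_2)}\chi$ and $\Pi^+_{\ell(t_3)}\chi$ are within $o(1)$ of $\ind_E$ in $L^2$. Let $E^-$ and $E^+$ be the events on which they exceed $1/2$. Then
\begin{equation}\label{eq:Epm}
E^-\approx E\approx E^+ .
\end{equation}
The event $E^-$ is determined by the lamp trajectories up to $\ell(t_2)$, and $E^+$ by the lamp trajectories from $\ell(t_3)$ onwards.

\subsubsection*{Step 4: the density of the product chain on $E^c$}

Put $k=\ell(t_2)$, $Y=Z(k)$ and $F=Z(L(t_1))$. Let $q_v$ be the density of $Y_v$, and let $\ve_v=1-\nu(\sqrt{q_v})\in[0,1]$. For $J\subset G$ write $q_J(y)=\prod_{v\in J}q_v(y_v)$ and $\ve_J=\sum_{v\in J}\ve_v$. By \eqref{eq:order}, $\alpha:=\max_v\Pv(L_v(t_1)>k_v)\to0$. We claim that for deterministic sets $J$ with $\alpha\ve_J\to0$, and for any numbers $a\to\infty$,
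\begin{equation}\label{eq:claim}
\Pv\big(E^c,\ q_J(Y)>a\big)\to0 .
\end{equation}

To prove this, split $J$ into $I=\{v\in J:L_v(t_1)\le k_v\}$ and $I'=J\setminus I$. These sets depend only on $X$, and $\E\,\ve_{I'}\le\alpha\ve_J\to0$. Given $X$, the law of $Y_{I'}$ is within $\sqrt{2\ve_{I'}}$ of $\nu^{I'}$ in total variation, by \eqref{eq:aff}. The same is true of $F_{I'}$, whose coordinates have made more steps. The first of these two facts also says that $\|q_{I'}-1\|_1\le2\sqrt{2\ve_{I'}}$. Consequently
\begin{equation}\label{eq:thick}
q_{I'}(Y)\to1\quad\text{and}\quad q_{I'}(F)\to1\quad\text{in probability.}
\end{equation}
Since $F$ is the lamp configuration of $\Xd_{t_1}$, Markov's inequality and \eqref{eq:mixed} give $\Pv(E^c,\,q_J(F)>\sqrt a/2)\to0$. By \eqref{eq:thick},
\[
\Pv\big(E^c,\ q_I(F)>\sqrt a\,\big)\to0 .
\]
Given $X$, the vector $Y_I$ is obtained from $F_I$ by the kernel $\bigotimes_{v\in I}Q^{k_v-L_v(t_1)}$. Lemma \ref{lem:test}, the Cauchy--Schwarz inequality and the bound $\nu^I(q_I>a/2)\le2/a$ yield
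\[
\Pv\big(q_I(F)\le\sqrt a,\ q_I(Y)>a/2\big)\le a^{1/4}(2/a)^{1/2}\to0 .
\]
The last two displays and \eqref{eq:thick} prove \eqref{eq:claim}.

Next we check that $\ve_G$ is bounded. If not, along a subsequence we can choose $J$ with $\ve_J\to\infty$ and $\alpha\ve_J\to0$. Then
\[
\Pv\big(q_J(Y)\le e^{\ve_J}\big)\le e^{\ve_J/2}\,\nu^J(\sqrt{q_J})\le e^{-\ve_J/2}\to0 .
\]
With \eqref{eq:claim} this gives $\Pv(E^c)\to0$, contrary to $p<1$. So we may take $J=G$ and $a=\Lambda$ in \eqref{eq:claim}.

\subsubsection*{Step 5: conclusion}

Let $B=(E^-)^c\cap\{q_G(Y)\le\Lambda\}$. By \eqref{eq:Epm} and Step 4, $B\approx E^c$. The event $B$ is determined by the lamp trajectories up to $\ell(t_2)$, and $\Pv(Y\in\cdot\,,B)$ has a density of norm at most $\sqrt\Lambda$. Between $\ell(t_2)$ and $\ell(t_3)$ every lamp makes at least $\pi_{\min}w$ steps. This contracts the norm of a mean-zero function by a factor $\lambda^{\pi_{\min}w}\le e^{-w/\theta}$. Hence
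\begin{equation}\label{eq:prodmixed}
\big\|\Pv(Z(\ell(t_3))\in\cdot\,,B)-\Pv(B)\nu^G\big\|_\TV\to0,
\end{equation}
and so $d^\otimes_f(t_3)\le p+o(1)$.

For the lower bound, let $Z^+=(Z_v(\ell_v(t_3)+\cdot))_{v\in G}\in\Omega$, and write $E^+=\{Z^+\in\mathcal B\}$. By the Markov property and \eqref{eq:prodmixed},
\[
\Pv(B)\,m(\mathcal B)=\Pv(B\cap E^+)+o(1)\to0 .
\]
As $\Pv(B)\to1-p>0$, we get $m(\mathcal B)\to0$. The law of $Z^+$ is at total variation distance $d^\otimes_f(t_3)$ from $m$. Therefore $d^\otimes_f(t_3)\ge\Pv(E^+)-m(\mathcal B)\to p$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that the theorem fails for some $\eta$. Then there is a sequence of counterexamples with $s/\sqrt{\theta(t+\theta)}\to\infty$, and hence with $s/\sqrt{\theta(t+s)}\to\infty$. A failure of either (a) or (b) implies $d^\diamond_{f,x}(t)\le1-\eta$.

Choose integers $j\to\infty$ so slowly that $w=\lfloor s/(5j)\rfloor$ satisfies $w/\sqrt{\theta(t+s)}\to\infty$. The interval $[t,t+s]$ contains $j$ consecutive intervals of length $5w$. On one of them, say $[t',t'+5w]$, the function $d^\diamond_{f,x}$ decreases by at most $1/j$. Pass to a subsequence along which $d^\diamond_{f,x}(t')\to p\le1-\eta$. By Proposition \ref{prop:plateau}, the time $r=t'+3w\in[t,t+s]$ satisfies $d^\diamond_{f,x}(r)-d^\otimes_f(r)\to0$. Both distances are nonincreasing, so (a) and (b) both hold for large indices. This is a contradiction.\qed

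\section{Cutoff criteria}\label{sec:cutoff}

\subsection{Proof of Theorem \ref{thm:cutoff}}

The standard bound $\tmix(\ve)\ge(\trel-1)\log\frac1{2\ve}$ \cite[Section 12.2]{LPW} and Lemma \ref{lem:rel} give
\begin{equation}\label{eq:lower}
\td(\ve)\ge\frac\theta8\log\frac1{2\ve}\qquad(0<\ve<1/2).
\end{equation}
In particular $\theta=O(\td)$. Also $\td(\ve)=O_\ve(\td)$, by submultiplicativity.

Fix $0<\alpha<\alpha'<1$ and $0<\alpha''<1$. Maximizing Theorem \ref{thm:main}(a) over initial states gives
\begin{equation}\label{eq:A}
\tp(\alpha')\le\td(\alpha)+O\big(\sqrt{\theta\td}\,\big).
\end{equation}
Thus $\tp$ is $O(\td)$ at every fixed level. Applying Theorem \ref{thm:main}(b) at the time $\max\{\td(\alpha''),\tp(\alpha)\}$ now gives
\begin{equation}\label{eq:B}
\td(\alpha')\le\max\{\td(\alpha''),\tp(\alpha)\}+O\big(\sqrt{\theta\td}\,\big).
\end{equation}
The implied constants depend only on $\alpha,\alpha',\alpha''$.

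To get \eqref{eq:window}, combine \eqref{eq:A} for $(\alpha,\alpha')=(1-2\ve,1-\ve)$ with \eqref{eq:B} for $(\alpha,\alpha',\alpha'')=(\ve,2\ve,1-2\ve)$. If \eqref{eq:criterion} holds, then \eqref{eq:B} gives $\td(2\ve)\le\td(1-\ve)+o(\td)$ for every $\ve\in(0,1/2)$, which is cutoff. Conversely, under cutoff $\td(\alpha)\sim\td$ for every $\alpha\in(0,1)$. Then \eqref{eq:lower} gives $\theta=o(\td)$, and \eqref{eq:A} gives the second condition in \eqref{eq:criterion}.\qed

\subsection{When the cover time is negligible}

If the cover time is negligible, the hypothesis in Theorem \ref{thm:main}(b) can be dropped. We need the blanket time theorem of Ding, Lee and Peres \cite[Theorem 1.9]{DLP}. For $\kappa\in(0,1)$, it states that the first time $r\ge1$ with $N_v(r)\ge\kappa\pi(v)r$ for all $v$ has mean at most $C_\kappa\tcov$, for every reversible chain and every starting point.

\begin{lemma}\label{lem:dominated}
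If $t/\tcov\to\infty$ and $t/\theta\to\infty$, then $d^\diamond(\lceil(1+\delta)t\rceil)\le d^\otimes(t)+o(1)$ for every fixed $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
By passing to subsequences, we may assume that $d^\otimes(t)\le1-\eta$ for a fixed $\eta>0$. Choose $\kappa<1$ with $\kappa(1+\delta/6)>1$. Cut the path of $X$ into \emph{periods} by restarting the blanket time each time it is reached. Group consecutive periods into \emph{stages}, closing a stage as soon as its periods have total length more than $\tcov/2$.

Let $x^*$ maximize the expected cover time. Then $\tcov\le s+\tcov\Pv_{x^*}(\tau_{\rm cov}>s)$ for every $s\in\N$, so $\Pv_{x^*}(\tau_{\rm cov}>\tcov/2)\ge1/2$. Two consecutive periods contain a visit to $x^*$ followed by visits to all sites. So, given the past, they last more than $\tcov/2$ with probability at least $1/2$. A stage therefore has at most four periods on average, and its conditional mean length is at most $4C_\kappa\tcov$.

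By Markov's inequality, the first $\lceil4t/\tcov\rceil$ stages all have length at most $\delta t/6$ with probability at least
\[
\big(1-24C_\kappa\tcov/(\delta t)\big)^{\lceil4t/\tcov\rceil}\ge c_\delta>0 .
\]
In that case some stage ends between $(1+\delta/6)t$ and $r:=\lceil(1+\delta/3)t\rceil$. Since $\pi_{\min}t\to\infty$, the event $B=\{L_v(r)\ge\ell_v(t)\text{ for all }v\}$ thus has probability at least $c_\delta$ for large indices, from every starting point.

Let $r'=\lceil(1+2\delta/3)t\rceil$. The base chain has mixing time $O(\thit)=o(t)$ \cite[Chapter 10]{LPW}. Hence, given $B$, the law of $X_{r'}$ is within $o(1)$ of $\pi$. Given any path in $B$, the law of the lamps at time $r'$ is within $d^\otimes(t)\le1-\eta$ of $\nu^G$. It follows that $d^\diamond(r')\le1-c_\delta\eta+o(1)$. Now apply Theorem \ref{thm:main}(b) at time $r'$, with an arbitrarily small error parameter.
\end{proof}

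\subsection{The Hellinger distance of one lamp}

\begin{lemma}\label{lem:hel}
Let $k,s\in\N$ and $\nu_{\min}=\min_z\nu(z)$.
\begin{enumerate}[\rm(i)]
\item $h(2k)\le C\,h(k)^{3/2}$.
\item $h(k+s)\le C\lambda^{2s}\,h(k)\big(1+h(k)/\nu_{\min}\big)$.
\item If $Q$ is a conjugation-invariant walk on a group, then $h((j+2)k)\le C_j\,h(jk)^{1+1/j}$ for every integer $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a density $q$ put $\mathcal H(q)=1-\nu(\sqrt q)=\frac12\nu((\sqrt q-1)^2)$. Pointwise comparisons give, for $K\ge2$,
\begin{equation}\label{eq:H1}
\nu(q\ind\{q>2\})\le24\mathcal H(q),\qquad\|q\wedge K-1\|^2\le8K\mathcal H(q).
\end{equation}
Since $(\sqrt q-1)^2\le\min\{|q-1|,|q-1|^2\}$, any decomposition $q-1=a+a'$ gives $\mathcal H(q)\le2\|a\|^2+\|a'\|_1$. Write $q-1=(q\wedge K-1)+(q-K)_+$, subtract the mean from each term, and apply $Q^s$. We obtain
\begin{equation}\label{eq:H2}
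\mathcal H(Q^sq)\le16K\lambda^{2s}\mathcal H(q)+2d_H(s)\,\nu\big((q-K)_+\big).
\end{equation}
By \cite[Section 12.2]{LPW} and \eqref{eq:aff} we also have
\begin{equation}\label{eq:H3}
\lambda^k\le2d_H(k)\le\sqrt{8h(k)}.
\end{equation}

Let $q$ be the density at time $k$ from any starting point. Part (i) follows from \eqref{eq:H1}--\eqref{eq:H3} with $K=2$ and $s=k$. For (ii), \eqref{eq:H1} gives $\|q-1\|^2\le16h(k)+(24h(k))^2/\nu_{\min}$, while $\mathcal H(Q^sq)\le\frac12\lambda^{2s}\|q-1\|^2$.

For (iii) we may start at the identity. Let $\xi_0,\dots,\xi_j$ be independent, each with the $k$-step distribution. Put $Y=\xi_0\cdots\xi_j$, and let $Y_i$ be this product with $\xi_i$ omitted. Each $Y_i$ has the $jk$-step distribution. Let $B$ be the set on which the density of that distribution exceeds $2$. By \eqref{eq:H1}, $\Pv(Y_i\in B)\le24h(jk)$. Each $\xi_i$ enters exactly $j$ of the variables $Y_0,\dots,Y_j$, so Finner's generalized H\"older inequality \cite{F} gives
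\[
\Pv(Y_i\in B\text{ for all }i)\le\prod_{i=0}^j\Pv(Y_i\in B)^{1/j}\le(24h(jk))^{1+1/j}.
\]
Moreover $Y=\xi_i'Y_i$, where $\xi_i'$ is the conjugate of $\xi_i$ by $\xi_0\cdots\xi_{i-1}$. By conjugation invariance, $\xi_i'$ is independent of $Y_i$. Hence $\Pv(Y\in\cdot\,,Y_i\notin B)$ has density at most $2$. The density $q$ of $Y$ therefore satisfies $\nu((q-2(j+1))_+)\le(24h(jk))^{1+1/j}$. Apply \eqref{eq:H2} with $K=2(j+1)$ and $s=k$. Since $\mathcal H(q)\le h(jk)$, and $\lambda^{2k}\le(8h(jk))^{1/j}$ by \eqref{eq:H3}, this proves (iii).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:regular} and Corollary \ref{cor:classes}}

Now $\pi$ is uniform. With $k=\lfloor2t/n\rfloor$, \eqref{eq:aff} gives
\[
1-(1-h(k))^n\le d^\otimes(t)\le\sqrt{1-(1-h(k))^{2n}}.
\]
Hence for every $\ve\in(0,1/2)$ there is $\ve'\in(0,1/2)$ such that, for large $n$,
\begin{equation}\label{eq:sandwich}
\begin{gathered}
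\tfrac n2\,\thel\big(\tfrac1{\ve'n}\big)\le\tp(1-\ve)\le\tp(\ve)\le\tfrac n2\,\thel\big(\tfrac{\ve'}n\big)+1,\\
\tp(1-\ve')-1\le\tfrac n2\,\thel\big(\tfrac1{\ve n}\big)\le\tfrac n2\,\thel\big(\tfrac\ve n\big)\le\tp(\ve').
\end{gathered}
\end{equation}
It follows that (L) is equivalent to
\begin{equation}\label{eq:Lprime}
\tp(\ve)-\tp(1-\ve)=o(T)\qquad\text{for every }\ve\in(0,1/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
(i) By \eqref{eq:sandwich} and \eqref{eq:A}, $n\,\thel(1/n)=O(\td)$. For $k=\thel(1/n)$ and $n\ge64$, submultiplicativity gives $d_H(4k)\le(2d_H(k))^4\le64/n^2\le1/n$. Thus $n\,\tmix(H,1/n)=O(\td)$. Together with \eqref{eq:KP}, this shows that
\begin{equation}\label{eq:T}
\td\asymp T\qquad\text{and}\qquad \trel(H)\,n\log n=O(T).
\end{equation}
So $\theta=\thit+o(T)$, and (P) is equivalent to $\theta=o(\td)$. Theorem \ref{thm:cutoff} shows that it is necessary.

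(ii) This follows from \eqref{eq:window}, \eqref{eq:Lprime} and \eqref{eq:T}.

(iii) If $\tcov=o(T)$, then (P) holds, so (L) implies cutoff. Conversely, apply Lemma \ref{lem:dominated} at $t=\tp(1-\ve)+\lceil\delta T\rceil$, with $\delta$ arbitrarily small. It gives $\td(1-\ve/2)\le\tp(1-\ve)+o(T)$. By \eqref{eq:A}, $\tp(\ve)\le\td(\ve/2)+o(T)$. So cutoff implies \eqref{eq:Lprime}.

(iv) By Lemma \ref{lem:hel}(i), for every fixed $\ve'\in(0,1)$ and large $n$,
\begin{equation}\label{eq:double}
\thel(\ve'/n)\le2\,\thel(1/(\ve'n)).
\end{equation}
So $\tp(\ve)\le2\tp(1-\ve)+1$, by \eqref{eq:sandwich}. Under (P), the bounds \eqref{eq:A} and \eqref{eq:B} then give
\[
\td(2\ve)\le2\td(1-2\ve)+o(\td).
\]
For $\ve\le1/8$ the error term is $o(\td(2\ve))$. This proves the stated bound for small levels, and hence for all levels by monotonicity. The example in Section \ref{sec:example} attains it.
\end{proof}

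\begin{proof}[Proof of Corollary \ref{cor:classes}]
It suffices to check (L). Fix $\ve\in(0,1)$ and put $r=\thel(1/(\ve n))$. Since $h\le d_H$, we have $r\le\tmix(H,1/n)\le T/n$. Also $n=o(T)$, by \eqref{eq:T}.

In case (a), fix $j$ and apply Lemma \ref{lem:hel}(iii) with $k=\lceil r/j\rceil$. For large $n$ it gives $\thel(\ve/n)\le(j+2)k$. Hence $n[\thel(\ve/n)-r]\le2T/j+(j+2)n$. As $j$ is arbitrary, (L) holds.

In case (b), Lemma \ref{lem:hel}(ii) gives $h(r+s)\le e^{-2s/\trel(H)}n^{-1+o(1)}$. This is at most $\ve/n$ for some $s=o(\trel(H)\log n)$, and $ns=o(T)$ by \eqref{eq:T}.

In case (c), \eqref{eq:double} gives $n\,\thel(\ve/n)\le2nr=o(T)$.
\end{proof}

\subsection{The product condition does not imply cutoff}\label{sec:example}

Let $G$ be the complete graph on $n$ vertices, and let $H=\{0,1,\dots,2n\}$. Give the edge $\{i-1,i\}$ conductance $n^{-3i}$. Add an edge $\{0,n\}$ of conductance $n^{1-3n}$ and a loop of conductance $1$ at $0$. Let $Q$ be the lazy walk on this network.

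We have $\nu(0)=1-O(n^{-3})$, and from any state a move to a larger state has probability $O(n^{-3})$. So during $O(n)$ steps, outside an event of probability $O(n^{-2})$, a lamp never moves up. It descends at speed $1/2$, with exponentially small probability of a deviation of order $n$. On leaving the state $n$, it goes to $n-1$ with probability $(1+o(1))/n$ and otherwise jumps to $0$. Therefore, for fixed $u>0$ and $k\sim2un$,
\[
\max_z\big(1-Q^k(z,0)\big)=
\begin{cases}
1-o(1),&u<1,\\
(1+o(1))/n,&1<u<2,\\
O(n^{-2}),&u>2.
\end{cases}
\]
The measure $\nu^G$ gives mass $1-o(1)$ to the configuration in which all lamps are $0$. Hence $d^\otimes(\lfloor un^2\rfloor)$ tends to $1$, to $1-e^{-1}$ and to $0$ in these three ranges.

Here $T\asymp n^2$ and $\tcov\asymp n\log n$. So (P) holds and $\theta=o(n^2)$. By Theorem \ref{thm:main}(a) and Lemma \ref{lem:dominated}, $d^\diamond(\lfloor un^2\rfloor)$ has the same three limits. In particular $\td(\ve)/\td(1-\ve)\to2$ for every $\ve<e^{-1}$.

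\section{Further directions}

Theorem \ref{thm:main} describes the distance profile in terms of the product chain and one further parameter, the time at which $d^\diamond$ leaves $1$. When $\tcov$ is comparable to $\td$, it would be interesting to find the leading constant of this time for general lamps. In view of \cite{DLP}, one may look for a formula involving the Gaussian free field of $G$ and the heat kernel of $H$.

Reversibility of the base is used in Lemmas \ref{lem:rel} and \ref{lem:max}, and reversibility of the lamps is needed to apply Lemma \ref{lem:test}. We do not know what replaces Theorem \ref{thm:main} without these assumptions. The other question raised in \cite{KP}, on the mixing time in the uniform metric, is not treated here.

\end{document}
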